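\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newproof{pf}{Proof}

\begin{document}
\title{A Short Proof of the Standard $(2,2)$-Conjecture for Graphs of Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard $(2,2)$-Conjecture states that, apart from trivial exceptions, every graph can be decomposed into two subgraphs, each having an edge weighting with $1$ and $2$ under which neighbours get different weighted degrees. Przyby{\l}o confirmed it for graphs with minimum degree $\delta\geq 10^6$, using the Lov\'asz Local Lemma and a theorem on degree-constrained subgraphs. We give a short, deterministic and self-contained proof, which requires only $\delta\geq 4096$. It consists of a maximum cut, a greedy labelling and an elementary lemma on orientations.
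\end{abstract}

\maketitle

\section{Introduction}

All graphs in this note are finite and simple. Given a weighting $c$ of the edges of a graph, the \emph{weighted degree} of a vertex $v$ is
$$d_c(v):=\sum_{u\in N(v)}c(uv).$$
A graph is \emph{$W$-weight colourable} if it has a weighting $c$ with values in $W$ such that $d_c(u)\neq d_c(v)$ for each edge $uv$. The \emph{1--2--3 Conjecture} of Karo\'nski, {\L}uczak and Thomason~\cite{KLT} predicted that all graphs with no isolated edge are $\{1,2,3\}$-weight colourable. After a series of partial results, including~\cite{ADMRT,ADR,KKP,Keusch4}, it was proved by Keusch~\cite{Keusch3}. Two weights are not always enough, and recognizing $\{1,2\}$-weight colourable graphs is NP-complete~\cite{DudekWajc}, although the bipartite ones were characterized by Thomassen, Wu and Zhang~\cite{TWZ}.

A related line of research, begun in~\cite{BBPW}, concerns \emph{decompositions} of graphs, i.e. partitions of their edge sets, into $\{1\}$-weight colourable (\emph{locally irregular}) subgraphs, see e.g.~\cite{LMSS,PrzybyloIrr}. Baudon et al.~\cite{Eight} placed both problems in a common framework and proposed the \emph{Standard $(2,2)$-Conjecture}.

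\begin{conjecture}\label{Conj22}
If no component of a graph $G$ is $K_2$ or $K_3$, then $G$ has a decomposition into two $\{1,2\}$-weight colourable subgraphs.
\end{conjecture}

Przyby{\l}o~\cite{Przybylo22} proved this for graphs with minimum degree at least $10^6$; we know of no other proof of that theorem. His argument labels the vertices randomly with pairs of integers. The Chernoff Bound and the general Local Lemma are used to show that the labels can define a nearly even split of the edges at every vertex, and the weights are then supplied by a corollary of a theorem of Addario-Berry et al.~\cite{ADMRT}.

Here we prove the same statement for minimum degree at least $4096$, see Theorem~\ref{MainTh} below. The proof involves no probability, and the only fact it takes for granted is the existence of Euler tours. We keep from~\cite{Przybylo22} the labelling by pairs and the encoding of labels in weighted degrees modulo degree-dependent powers of two. The main change is that we first share out the edges of a maximum cut between the two subgraphs. After that the other edges need not be split evenly, so the labels can be chosen greedily. Moreover, weights have to be adjusted only on a bipartite graph, where a simple orientation argument suffices. Maximum cuts have served as a supply of adjustable edges before, in the work of Keusch~\cite{Keusch4,Keusch3} and, for locally irregular decompositions, of Lintzmayer et al.~\cite{LMSS}.

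\section{Basic Tools}

We write $d^+_D(v)$ for the outdegree of $v$ in an orientation $D$. The first tool combines two folklore facts.

\begin{observation}\label{CutObs}
Every graph $G$ has a spanning bipartite subgraph $H$ with an orientation $D$ such that $d_H(v)\geq d_G(v)/2$ and $d^+_D(v)\geq\lfloor d_H(v)/2\rfloor$ for each vertex $v$.
\end{observation}
\begin{pf}
Let $H$ consist of the edges of a maximum cut. Then $d_H(v)\geq d_G(v)/2$, as otherwise moving $v$ to the other side would enlarge the cut. To get $D$, join an extra vertex to all vertices of odd degree in $H$, orient each component along an Euler tour, and delete the extra vertex.
\qed
\end{pf}

The second tool is a variant for orientations of the results on degree-constrained subgraphs in~\cite{ADMRT,ADR}; see Hasanvand~\cite{Hasanvand} for related theorems. The idea of optimizing over the target degrees together with the subgraph comes from~\cite{ADMRT,ADR}, and path reversal is a classical device.

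\begin{lemma}\label{OrientLemma}
Let $H=(V,E)$ be a graph and let $\lambda_v$, $v\in V$, be positive integers. Suppose that $H$ has an orientation in which every vertex $v$ has outdegree at least $2\lambda_v$. Then for any $a:V\to\mathbb{Z}$ there is an orientation $D$ of $H$ such that
$$d^+_D(v)\equiv a(v)~~{\rm or}~~a(v)+1 \pmod{\lambda_v}\qquad\mbox{for all }v\in V.$$
\end{lemma}
\begin{pf}
Consider all pairs $(D,b)$, where $D$ is an orientation of $H$ and $b:V\to\mathbb{Z}$ satisfies
$$b(v)\equiv a(v)\pmod{\lambda_v}\qquad{\rm and}\qquad\lambda_v\leq b(v)\leq d^+_D(v)$$
for all $v$. One such pair is given by the assumed orientation, with $b(v)\in[\lambda_v,2\lambda_v)$. Call $x(v):=d^+_D(v)-b(v)\geq 0$ the \emph{excess} of $v$, and choose a pair minimizing $\sum_{v}x(v)^2$. It is enough to show that all excesses are at most $1$. Suppose that $x(v)\geq 2$, and let $S$ be the set of vertices reachable from $v$ by directed paths, including $v$ itself.

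If $x(u)=0$ for some $u\in S$, reverse a directed path from $v$ to $u$. This lowers $x(v)$ by $1$, raises $x(u)$ to $1$ and changes no other excess, which contradicts minimality.

Hence all excesses in $S$ are positive. No arc leaves $S$, so the number of arcs inside $S$ is $\sum_{u\in S}d^+_D(u)\geq\sum_{u\in S}\lambda_u$. Therefore some $u\in S$ is the head of at least $\lambda_u$ of these arcs. Reverse exactly $\lambda_u$ such arcs and increase $b(u)$ by $\lambda_u$. The excess of $u$ does not change. The former tails of the reversed arcs are distinct, as $H$ is simple, so each of their excesses drops by $1$ and stays nonnegative. This again contradicts minimality.
\qed
\end{pf}

\section{General Idea of Proof}

We shall prove the following theorem, which contains the main result of~\cite{Przybylo22}.

\begin{theorem}\label{MainTh}
If a graph has minimum degree at least $4096$, then it has a decomposition into two $\{1,2\}$-weight colourable subgraphs.
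\end{theorem}

The link between orientations and weightings is the standard correspondence between the orientations of a bipartite graph and its spanning subgraphs.

\begin{lemma}\label{WeightLemma}
Let $H$ and $\lambda_v$ be as in Lemma~\ref{OrientLemma}, and suppose that $H$ is a spanning bipartite subgraph of a graph $F$. Then for any $r:V\to\mathbb{Z}$ there is a weighting $c:E(F)\to\{1,2\}$ such that
$$d_c(v)\equiv r(v)~~{\rm or}~~r(v)+1 \pmod{\lambda_v}\qquad\mbox{for all }v\in V.$$
\end{lemma}
\begin{pf}
Let $X,Y$ be the sides of $H$. Given an orientation $D$ of $H$, put weight $2$ on the edges directed from $X$ to $Y$, and weight $1$ on all other edges of $F$. Then
$$d_c(v)=\left\{\begin{array}{ll}
d_F(v)+d^+_D(v) & {\rm for}~v\in X,\\
d_F(v)+d_H(v)-d^+_D(v) & {\rm for}~v\in Y.
\end{array}\right.$$
So it suffices to take $D$ from Lemma~\ref{OrientLemma}, with $a(v)=r(v)-d_F(v)$ for $v\in X$ and $a(v)=d_F(v)+d_H(v)-r(v)-1$ for $v\in Y$.
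\qed
\end{pf}

Note that the edges of $F$ outside $H$ are arbitrary here. Thus, once each of the two subgraphs has received half of a maximum cut, we can nearly prescribe both weighted degrees of a vertex $v$ modulo a number proportional to its degree $d(v)$, wherever the remaining edges go. Residues modulo $4$ will separate the two sides of the cut. This still leaves a number of order $d(v)^2$ of possible pairs of residues at $v$, against at most $d(v)/2$ neighbours on its own side. We may therefore give such neighbours different pairs, and put the edge joining them into a subgraph in which they differ.

\section{Proof of Theorem~\ref{MainTh}}

\subsection{Splitting the Cut}

Let $G=(V,E)$ have minimum degree at least $4096=64^2$. For $v\in V$, let $m_v$ be the largest power of $2$ with $64m_v\leq d_G(v)$. Then $m_v\geq 64$ and
$$32m_v\leq \frac{d_G(v)}{2}<64m_v\leq m_v^2.$$
Take $H$ and $D$ from Observation~\ref{CutObs}, let $X,Y$ be the sides of $H$, and set $R:=G-E(H)$. For every $v\in V$ we have
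$$d^+_D(v)\geq 16m_v\qquad{\rm and}\qquad d_R(v)<m_v^2.$$
Divide the arcs leaving each vertex $v$ into two groups of at least $8m_v$ arcs. For $i=1,2$, let $H_i$ be the spanning subgraph formed by the $i$-th groups of all vertices. Then $H_1,H_2$ decompose $H$, and each of them has an orientation in which every $v$ has outdegree at least $8m_v$.

\subsection{Greedy Assignment}

Go through the vertices in order of nonincreasing $m_v$. Give each $v$ a pair $(\ell^1_v,\ell^2_v)\in\{0,\ldots,m_v-1\}^2$ which is not congruent, coordinatewise modulo $m_v$, to the pair of any earlier neighbour of $v$ in $R$. This is possible, since each such neighbour excludes one pair and $d_R(v)<m_v^2$.

For every edge $uv$ of $R$, with $u$ earlier than $v$, we can thus choose $i\in\{1,2\}$ with
\begin{equation}\label{LabelsDiffer}
\ell^i_u\not\equiv\ell^i_v\pmod{m_v},
\end{equation}
and we put $uv$ into $R_i$. The graphs $G_1:=H_1\cup R_1$ and $G_2:=H_2\cup R_2$ form a decomposition of $G$.

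\subsection{$\{1,2\}$-weightings and Final Analysis}

Fix $i\in\{1,2\}$. Apply Lemma~\ref{WeightLemma} to $G_i$ and its subgraph $H_i$, with $\lambda_v=4m_v$, and with $r(v)=4\ell^i_v$ for $v\in X$ and $r(v)=4\ell^i_v+2$ for $v\in Y$. We obtain a $\{1,2\}$-weighting $c$ of $G_i$ such that
\begin{equation}\label{Residues}
d_c(v)\equiv\left\{\begin{array}{ll}
4\ell^i_v~~{\rm or}~~4\ell^i_v+1 & {\rm for}~v\in X,\\
4\ell^i_v+2~~{\rm or}~~4\ell^i_v+3 & {\rm for}~v\in Y
\end{array}\right.\pmod{4m_v}.
\end{equation}

An edge of $H_i$ joins $X$ to $Y$, so by~(\ref{Residues}) the weighted degrees of its ends differ modulo $4$. Now let $uv$ be an edge of $R_i$, with $u$ earlier than $v$. As $m_u\geq m_v$ are powers of $2$, $m_v$ divides $m_u$. Hence, by~(\ref{Residues}) and~(\ref{LabelsDiffer}),
$$\left\lfloor\frac{d_c(u)}{4}\right\rfloor\equiv\ell^i_u\not\equiv\ell^i_v\equiv\left\lfloor\frac{d_c(v)}{4}\right\rfloor\pmod{m_v}.$$
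So $d_c(u)\neq d_c(v)$ for every edge $uv$ of $G_i$, as required. \qed

\section{Remarks}

The proof yields a polynomial-time algorithm. In Observation~\ref{CutObs} any cut which cannot be enlarged by moving a single vertex will do, and each of the two operations in the proof of Lemma~\ref{OrientLemma} decreases a nonnegative integer which is initially at most $\sum_v d_H(v)^2$.

The same subgraphs $G_1,G_2$ are also $\{p,q\}$-weight colourable for any two distinct real numbers $p,q$. Indeed, use $p$ and $q$ in place of $1$ and $2$ in the proof of Lemma~\ref{WeightLemma}. If $k(v)$ edges at $v$ have weight $q$, then
$$\left\lfloor\frac{d_c(v)}{q-p}\right\rfloor=\left\lfloor\frac{p\,d_F(v)}{q-p}\right\rfloor+k(v).$$
The first term on the right does not depend on the orientation, so the argument applies to the integer on the left instead of $d_c(v)$.

We have preferred simplicity to the best constant. The method does need large degrees, and it does not settle Conjecture~\ref{Conj22} for graphs of small minimum degree.

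\end{document}
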